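\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Partitions and Mock Theta Functions in Short Intervals]{Partitions and Mock Theta Functions Modulo Primes in Short Intervals}
\author{Claude}
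\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

\noindent
We prove that for every $\eps>0$ and all large $X$ the partition function takes both parities in the interval $[X,(1+\eps)X]$, even inside a prescribed arithmetic progression. This follows from a general theorem: if a weakly holomorphic modular form keeps a pole at infinity modulo a prime $\ell$, then on such an interval its coefficients satisfy no linear recurrence modulo $\ell$ of order $o(X)$. We also treat Ramanujan's mock theta function $f(q)$ modulo every prime.

\section{Introduction}
The first of the mock theta functions in Ramanujan's last letter to Hardy is
\[f(q):=\sum_{n=0}^\infty\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2}=\sum_{n=0}^\infty\alpha(n)q^n.\]
Through the work of S.~Zwegers \cite{Zw} and of K.~Bringmann and K.~Ono \cite{BO}, its analytic behaviour is well understood. The residues of its coefficients modulo small primes are not.

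The best known case is the prime $2$, where $\alpha(n)$ is congruent to the number $p(n)$ of partitions of $n$. T.~R.~Parkin and D.~Shanks \cite{PS} conjectured that $p(n)$ is odd half of the time. O.~Kolberg \cite{Ko} showed that both parities occur infinitely often, and by the work of Ono \cite{On} and C.-S.~Radu \cite{Ra12} this holds in every arithmetic progression. For a long time the lower bounds for the number of even or odd values up to $X$ were of size about $\sqrt X$ (cf. \cite{BGS}). Very recently L.~Wang \cite{Wa} raised them to $X^{3/4}/(\log X\log\log X)$.

Much less is known about \emph{where} the parity changes. The usual tools are recurrences, such as Euler's
\[\sum_{s\in\Z}(-1)^sp\left(n-\frac{s(3s+1)}2\right)=0\qquad(n\geq1)\]
and the Eichler-Selberg type identities for mock theta functions found by \"O.~Imamo\u{g}lu, M.~Raum and O.~Richter \cite{IRR} and by M.~H.~Mertens \cite{Me}. These involve indices spread over the whole range from $0$ to $n$, so that a long run of equal residues just below $n$ contradicts none of them in an evident way. Wang's bound gives a change of parity between $X$ and $X^{4/3+\eps}$.

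Here we show that all runs have length $o(X)$ (cf. Theorem \ref{theo:part}):
\begin{quote}
\emph{For every $\eps>0$ and all large $X$, both even and odd values of $p(n)$ occur with $X\leq n\leq(1+\eps)X$. This remains true if $n$ is restricted to an arithmetic progression. Moreover, for every fixed $m\geq2$ and all large $X$, neither $p(n)$ nor $\alpha(n)$ is constant modulo $m$ on this interval.}
\end{quote}
In particular, the quotient of two consecutive integers with odd (or with even) partition number tends to $1$. To our knowledge this was not known before. Our main result, Theorem \ref{theo:main}, is more general. It applies to weakly holomorphic modular forms of any integral or half-integral weight and any level, and it excludes all linear recurrences of order $o(X)$. It may be compared with the consequence of D.~Ridout's theorem \cite{Ri} that a run of equal digits starting at the $X$th place of an irrational algebraic number has length $o(X)$. Like that result, it is ineffective.

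The proof has three ingredients. A long run produces a rational function $P$ which approximates the modular form unusually well. First, a dimension count shows that such approximations to many modular forms of moderate level must satisfy a multilinear relation (Proposition \ref{prop:count}). We apply this to the functions $P(q^s)$. Second, two such relations with coprime values of $s$ force $P$ to be a fixed power series in finitely many monomials (Proposition \ref{prop:grid}). Hence the degrees of the dissections of $P$, divided by $X$, have only finitely many limits. Third, Hecke operators show that many dissections of the modular form lie on one modular curve of moderate level. Their approximations must again satisfy a multilinear relation, and their degrees show that they cannot.

Several ideas are borrowed. Hecke translates of a form with a pole are also central in \cite{Wa}, where they are used differently. Lemma \ref{lem:pole} is an argument of Radu \cite{Ra12}, developed further in \cite{AK,An}. The proof of Proposition \ref{prop:grid} adapts I.~Kaplansky's treatment of pseudo-convergent sequences \cite{Ka} to grid-based series (cf. \cite{vdH}). Playing off two coprime bases against each other is familiar from Cobham's theorem and its analogue for Mahler functions \cite{AB}.

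Section \ref{sec:prelim} sets up the notation, and Section \ref{sec:mod} contains all that we need about modular forms. The dimension count is carried out in Section \ref{sec:approx} and the structure result is proved in Section \ref{sec:grid}. We combine them in Section \ref{sec:main} and turn to partitions and mock theta functions in Section \ref{sec:ex}.

\section{Some Preliminaries}\label{sec:prelim}
We fix a prime $\ell$ and put $\F:=\F_\ell$. For a Laurent series $h=\sum c(n)q^n$ we write $v(h)$ for its order at $q=0$, and we use the operators
\[h|V(s):=h(q^s),\qquad h|S_{D,r}:=\sum_{n\equiv r\ (\mathrm{mod}\ D)}c(n)q^n.\]

Let $\calN\subset\N$ be finite. A \emph{multilinear polynomial on $\calN$} is a polynomial $F\in\F[Z_s:s\in\calN]$ of degree at most $1$ in each variable. We write $F(h)$ for its value at $Z_s=h|V(s)$. For $J\subseteq\calN$ let $F_J$ be the derivative of $F$ with respect to all the $Z_s$ with $s\in J$, and put $\|J\|:=\sum_{s\in J}s$. Then
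\begin{equation}\label{eq:taylor}
F(h+u)=\sum_{J\subseteq\calN}F_J(h)\,u_J,\qquad u_J:=\prod_{s\in J}u|V(s),\qquad v(u_J)=\|J\|\,v(u).
\end{equation}

We shall argue with a sequence of counterexamples, and an ultrafilter saves us from passing to subsequences. Fix a non-principal ultrafilter on $\N$. A property holds for \emph{almost all} $i$ if the set of such $i$ belongs to it. Let $\Gamma$, $K$ and $\Omega$ be the ultrapowers of $\Z$, $\F(q)$ and $\F((q))$, that is, the sets of sequences modulo equality for almost all $i$. Then $\Gamma$ is an ordered abelian group and $K\subset\Omega$ are fields. We regard $\F((q))$ as the subfield of constant sequences in $\Omega$. The operators above act termwise, and $v$ becomes a valuation $\Omega\to\Gamma\cup\{\infty\}$. Since $\F$ is finite, every $x\in\Omega^\times$ has a leading term $cq^{v(x)}$ with $c\in\F^\times$. For $x\in K$ we put $x^*(q):=x(1/q)$ and $\deg x:=-v(x^*)$. The symbols $\N$, $\N_0$, $\Z$, $\Q$ always have their ordinary meaning.

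We also fix a sequence of integers $X_i\to\infty$, and for $\gamma=(\gamma_i)\in\Gamma$ we let
\[\overline\gamma:=\lim\gamma_i/X_i\in[-\infty,\infty]\]
be the limit along the ultrafilter. For real $w\geq0$ let $\calP_w\subset K$ consist of $0$ and all quotients $A/B$ of sequences of non-zero polynomials with $\overline{\deg A}\leq w$ and $\overline{\deg B}=0$.

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item $\calP_w$ is an $\F$-vector space, $\calP_w\calP_{w'}\subseteq\calP_{w+w'}$, and $\calP_w|V(s)\subseteq\calP_{sw}$.
\item If $0\neq x\in\calP_w$, then $\overline{v(x)}\leq w$ and $0\leq\overline{\deg x}\leq w$. If moreover $\overline{\deg x}=0$, then $x\in\calP_0$.
\item If $x\in\calP_w$, then $x|S_{D,r}\in\calP_w$ and $(x|S_{D,r})^*=x^*|S_{D,-r}$. If $m$ divides $D$ and $r$, then $x|S_{D,r}=y|V(m)$ with $y\in\calP_{w/m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are immediate. For (iii), note that a polynomial $B$ divides its norm to $\F[q^D]$, which has degree $D\deg B$ in $q$. So we may write $x=A/B$ with $B$ a polynomial in $q^D$. Then $x|S_{D,r}=(A|S_{D,r})/B$ and $x^*|S_{D,-r}=(A^*|S_{D,-r})/B^*$, which gives all three claims.
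\end{proof}

A \emph{grid} is a subset $c+\N_0a_1+\dots+\N_0a_r$ of $\Gamma$ with $a_1,\dots,a_r>0$. We call $c$ its origin. Recall Dickson's lemma: every subset of $\N_0^r$ has only finitely many minimal elements for the componentwise order.

\begin{lemma}\label{lem:grid}
\begin{enumerate}[(i)]
\item A grid is well-ordered, and each of its elements has only finitely many representations $c+\nu\cdot a$ with $\nu\in\N_0^r$.
\item For $c'\in\Gamma$, the elements $\geq c'$ of a grid lie in a grid with origin $c'$.
\item Let $s,s'\in\N$ be coprime and let $b_j,b'_j\in\Gamma$ be finitely many positive elements. Then the set
\[\sum_j\Z[1/s]_{\geq0}\,b_j\ \cap\ \sum_j\Z[1/s']_{\geq0}\,b'_j\ \subset\ \Gamma\otimes\Q\]
lies in a grid with origin $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Dickson's lemma, since $\nu\mapsto\nu\cdot a$ is strictly increasing. For (ii), take the finitely many minimal $\nu$ with $c+\nu\cdot a\geq c'$ and adjoin the non-zero elements $c+\nu\cdot a-c'$ to the $a_j$. For (iii), let $G$ be the subgroup of $\Gamma$ generated by all $b_j$ and $b_j'$. It is free of finite rank, so $G[1/s]\cap G[1/s']=G$. Our set therefore lies in $G\cap\sum_j\Q_{\geq0}b_j$. This monoid is generated by the finitely many elements $\sum_j\lambda_jb_j\in G$ with $0\leq\lambda_j\leq1$.
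\end{proof}

\section{Weakly Holomorphic Modular Forms}\label{sec:mod}
For $k\in\frac12\Z$ and $4\mid M$ let $M_k^!(M)$ be the space of weakly holomorphic modular forms of weight $k$ on $\Gamma_1(M)$, with the theta multiplier of \cite{Sh} if $k\notin\Z$. We say that $h\in M_k^!(M)$ has \emph{poles of order at most $Y\in\N$} if $\Delta^Yh$ is holomorphic at all cusps, where $\Delta$ is the discriminant function.

Slashing by an integral matrix $\beta$ of determinant $d>0$ multiplies this bound by at most $d$. Indeed, for $\gamma\in\SL_2(\Z)$ we have $\beta\gamma=\gamma'\mat{d_1}{*}{0}{d_2}$ with $\gamma'\in\SL_2(\Z)$ and $d_1d_2=d$. In particular the forms
\[h|V(s)\in M_k^!(Ms)\qquad\text{and}\qquad h|S_{D,r}\in M_k^!(MD^2)\]
have poles of order at most $sY$ and $D^2Y$ respectively. A form with integer coefficients and its reduction in $\F((q))$ are denoted by the same letter.

\begin{lemma}\label{lem:dim}
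Let $h_1,\dots,h_t\in M_k^!(M)$ have integer coefficients and poles of order at most $Y$. For $d\geq1$, the monomials of degree at most $d$ in the $h_j$ span a subspace of $\F((q))$ of dimension at most $c_kYM^2d^2$, where $c_k\geq1$ depends only on $k$.
\end{lemma}
\begin{proof}
A monomial of degree $e$, multiplied by $\Delta^{eY}$, is a holomorphic modular form of weight $e(k+12Y)$ on $\Gamma_1(M)$. By the valence formula such forms span a space of dimension at most $1+e(|k|+12Y)M^2/12$. Reduction modulo $\ell$ does not increase the rank of a family of integral series. Now sum over $0\leq e\leq d$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $h\in M_k^!(M)$ has integer coefficients and its reduction lies in $\F(q)$, then this reduction is constant.
\end{lemma}
\begin{proof}
Put $h_0:=h^{24}\Delta^{-2k}$ and let $j$ be the modular invariant. The functions $h_0^aj^b$ with $0\leq a,b\leq d$ have weight $0$ and poles of order $O(d)$, so they span a space of dimension $O(d)$. Hence $h_0$ is algebraic over $\F(j)$. So is $\Delta$: the Eisenstein series $E_w$ with $w=\max(4,\ell-1)$ reduces to $1$, and $E_w^{12}\Delta^{-w}$ is a polynomial in $j$ with $\ell$-integral coefficients. Thus $h$ is algebraic over $\F(j)$. By a theorem of J.~F.~Voloch \cite{Vo}, $q$ is transcendental over $\F(j)$, and the claim follows.
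\end{proof}

For the rest of this section let $4\ell\mid N$ and let
\[g=\sum a(n)q^n\in M_k^!(N)\]
have integer coefficients and poles of order at most $Y_0$. We call $D\in\N$ \emph{good} if all its prime factors are congruent to $1$ modulo $N$. The point of the next lemma is that the level does not depend on $n$.

\begin{lemma}\label{lem:rows}
Let $Q$ be good and square-free, and let all prime factors of $n\in\N$ divide $Q$. Then
\[g_{n,Q}:=\sum_{m\equiv1\ (\mathrm{mod}\ Q)}a(n^2m)q^m\]
lies in $M_k^!(NQ^2)$ and has poles of order at most $Y_0n^2Q^2$.
\end{lemma}
\begin{proof}
For $p\mid Q$ let $\mathcal T_p$ be the Hecke operator $T(p^2)$ if $k\notin\Z$, and $T(p)^2$ if $k\in\Z$. It preserves $M_k^!(N)$ and multiplies the bound for the poles by at most $p^2$. Since $p\equiv1\pmod N$, it sends $\sum c(m)q^m$ to
\[\sum\left(c(p^2m)+\lambda_p(m)c(m)+p^{2k-2}c(m/p^2)\right)q^m,\]
where $\lambda_p(m)$ depends only on the Legendre symbol $\left(\frac mp\right)\in\{0,\pm1\}$. Extend $n\mapsto\mathcal T_n$ completely multiplicatively.

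Let $m\equiv1\pmod Q$. Then $\lambda_p(d^2m)$ does not depend on $m$, and $d^2m/p^2$ is an integer only if $p\mid d$. By induction, the $m$th coefficient of $g|\mathcal T_n$ is therefore $\sum_{d\mid n}\mu_{n,d}\,a(d^2m)$, with constants $\mu_{n,d}$ independent of $m$ and $\mu_{n,n}=1$. Inverting this triangular system, we see that $g_{n,Q}$ is a linear combination of the forms $g|\mathcal T_d|S_{Q,1}$ with $d\mid n$.
\end{proof}

We need these forms to be non-zero modulo $\ell$.

\begin{definition}
The form $g\in M_k^!(N)$ is \emph{admissible} if $g|S_{D,r}\not\equiv0\pmod\ell$ for all good $D$ and all $r\in\Z$.
\end{definition}

\begin{lemma}\label{lem:pole}
If $a(n)\not\equiv0\pmod\ell$ for some $n<0$, then $g$ is admissible.
\end{lemma}
\begin{proof}
We use the $q$-expansion principle in the following form (\cite{DR}, VII, Corollaire 3.12). Let $H$ be a holomorphic modular form of integral weight on $\Gamma(M)$ whose coefficients are integers divisible by $\ell$. If $\ell^e$ is the exact power of $\ell$ in $M$ and $\gamma\in\Gamma_0(\ell^e)$, then $H|\gamma\equiv0$ modulo every prime above $\ell$.

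Let $n_0<0$ be minimal with $a(n_0)\not\equiv0\pmod\ell$. We have
\[h(\tau):=(g|S_{D,r})(\tau)=\frac1D\sum_{b=0}^{D-1}e^{-2\pi ibr/D}g\left(\tau+\frac bD\right).\]
Put $\gamma:=\mat10{ND}1$ and $d_b:=\gcd(1+bN,D)$. The first column of $\mat1{b/D}01\gamma$ is $(1+bN,ND)$, so this matrix equals $\gamma_b\mat{d_b}{*}{0}{1/d_b}$ with $\gamma_b\in\SL_2(\Z)$. Since $d_b\equiv1\pmod N$, we have $\gamma_b\in\Gamma_1(N)$. Hence
\[(ND\tau+1)^{-k}h(\gamma\tau)=\frac1D\sum_{b=0}^{D-1}\omega_b\,d_b^k\,g(d_b^2\tau+r_b)\]
with roots of unity $\omega_b$ and rational numbers $r_b$.

The coefficients of this series lie in a number field and are integral at a prime $\lambda$ above $\ell$. Exactly one $b$ has $d_b=D$, and it contributes a $\lambda$-unit to the coefficient of $q^{n_0D^2}$. The other $b$ contribute multiples of $a(n_0D^2/d_b^2)$, which is divisible by $\ell$. So the series is non-zero modulo $\lambda$. Applying the principle to $H=h^4\Delta^Y$ with $Y$ large, we conclude that $h\not\equiv0\pmod\ell$.
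\end{proof}

\section{Rational Approximations}\label{sec:approx}
We first show that a modular form has no extremely good rational approximations.

\begin{lemma}\label{lem:finite}
Let $h\in M_k^!(M)$ have integer coefficients and non-constant reduction. Then there is no $x\in\calP_0$ with $\overline{v(x-h)}>0$.
\end{lemma}
\begin{proof}
Let $\calN:=\{2^a3^b:0\leq a,b<I\}$. By Lemma \ref{lem:dim}, the $2^{I^2}$ square-free monomials in the series $h|V(s)$, $s\in\calN$, span a space of dimension $e^{O(I)}$. For large $I$ there is thus a multilinear polynomial $F\neq0$ on $\calN$ with $F(h)=0$. Take one of least degree, and let $s_0$ be minimal such that $Z_{s_0}$ occurs in it. Then $F_{\{s_0\}}(h)\neq0$.

Suppose that $x$ exists. By Lemma \ref{lem:irr} we have $u:=x-h\neq0$, and $v(u)$ exceeds every ordinary integer. In the expansion \eqref{eq:taylor} of $F(h+u)$, the term $J=\{s_0\}$ has valuation $s_0v(u)+O(1)$. All other terms have valuation at least $(s_0+1)v(u)+O(1)$. So $F(x)\neq0$ and $\overline{v(F(x))}>0$. But $F(x)\in\calP_0$, which contradicts Lemma \ref{lem:P} (ii).
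\end{proof}

The next estimate applies as soon as the order of approximation exceeds the degree by any factor $\rho>1$.

\begin{proposition}\label{prop:count}
Let $h_1,\dots,h_t$ be as in Lemma \ref{lem:dim}, and let $w>0$ and $\rho>1$. Suppose that $x_1,\dots,x_t\in\calP_w$ satisfy $\overline{v(x_j-h_j)}\geq\rho w$. Then the monomials of degree at most $t$ in the $x_j$ span an $\F$-vector space of dimension at most
\[\left(c_kYM^2t^2\right)^{1+\log t/\log\rho}.\]
\end{proposition}
\begin{proof}
Let $\mathcal V_d$ and $\mathcal M_d$ be the spans of the monomials of degree at most $d$ in the $x_j$ and in the $h_j$ respectively. Let $d\geq1$ and put
\[d':=\lfloor d/\rho\rfloor,\qquad\mathcal I:=\{y\in\Omega:\overline{v(y)}>dw\}.\]
Since $\mathcal V_d\subseteq\calP_{dw}$, we have $\mathcal V_d\cap\mathcal I=0$.

Write $x_j=h_j+u_j$ and multiply out a monomial of degree at most $d$. The terms with more than $d'$ factors $u_j$ lie in $\mathcal I$, because $(d'+1)\rho w>dw$. In the remaining terms we substitute $u_j=x_j-h_j$ and find that they lie in the span $\mathcal M_d\mathcal V_{d'}$ of all products. Thus $\mathcal V_d\subseteq\mathcal M_d\mathcal V_{d'}+\mathcal I$, and
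\[\dim\mathcal V_d\leq\dim\mathcal M_d\cdot\dim\mathcal V_{d'}\leq c_kYM^2d^2\dim\mathcal V_{d'}.\]
Starting from $d=t$, we reach $\mathcal V_0=\F$ after at most $1+\log t/\log\rho$ such steps.
\end{proof}

\section{Solutions of Two Multilinear Relations}\label{sec:grid}
This section does not involve modular forms. Let $\calR\subset\Omega$ be the set of all elements
\begin{equation}\label{eq:R}
y=q^c\,\Phi(q^{a_1},\dots,q^{a_r}),
\end{equation}
where $c\in\Gamma$, the $a_j\in\Gamma$ are positive, and $\Phi$ is an ordinary power series over $\F$ in $r$ variables. In other words, the exponents vary with $i$, but $\Phi$ does not. The set $\calR$ is a ring: to add two such elements with $c<c'$, one uses $q^{c'-c}$ as a further variable.

To \eqref{eq:R} we attach the formal series
\[\widehat y:=T^c\,\Phi(T^{a_1},\dots,T^{a_r})=\sum_{\gamma\in\Gamma}y_\gamma T^\gamma,\qquad\supp y:=\{\gamma:y_\gamma\neq0\}.\]
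This makes sense by Lemma \ref{lem:grid} (i). Every formal series over $\F$ with support in a grid arises in this way.

\begin{lemma}\label{lem:expansion}
The map $y\mapsto\widehat y$ is a well-defined injective ring homomorphism, and $v(y)=\min\supp y$ for $y\neq0$. The operators $V(s)$ and $S_{D,r}$ preserve $\calR$. The first one replaces $T$ by $T^s$ in $\widehat y$, and the second one satisfies $\supp(y|S_{D,r})\subseteq\supp y$.
\end{lemma}
\begin{proof}
Consider a presentation \eqref{eq:R}, without loss with $c=0$, and let $a^{(i)}\in\N^r$ represent $a=(a_1,\dots,a_r)$. The group of $\nu\in\Z^r$ with $\nu\cdot a=0$ is finitely generated. So for almost all $i$ it is orthogonal to $a^{(i)}$, and the $i$th term of $y$ is $\sum_\gamma y_\gamma q^{\gamma^{(i)}}$, where $\gamma^{(i)}:=\nu\cdot a^{(i)}$ for any $\nu$ with $\nu\cdot a=\gamma$. Hence $\widehat y=0$ implies $y=0$.

If $\widehat y\neq0$, let $\gamma_0$ be the least element of its support. The set of $\nu\in\N_0^r$ with $\nu\cdot a>\gamma_0$ has finitely many minimal elements. Hence, for almost all $i$, all its elements satisfy $\nu\cdot a^{(i)}>\gamma_0^{(i)}$. This shows that $v(y)=\gamma_0$, and in particular $y\neq0$.

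Applied to the difference of two presentations, this proves that $\widehat y$ depends only on $y$ and determines it. Compatibility with sums, products and $V(s)$ is clear. Finally, the residues modulo $D$ of the exponents $c,a_1,\dots,a_r$ are the same for almost all $i$. So $S_{D,r}$ just deletes a fixed set of monomials from $\Phi$.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $\calN,\calN'\subset\N$ be finite sets such that every element of $\calN$ is coprime to every element of $\calN'$. Suppose that $x\in\Omega$ is a zero of a non-zero multilinear polynomial on $\calN$ and also of one on $\calN'$. Then $x\in\calR$.
\end{proposition}
\begin{proof}
Assume that $x\notin\calR$ and put
\[\Lambda:=\{v(x-y):y\in\calR\}\subseteq\Gamma.\]
Adding a monomial to $y$ shows that $\Lambda$ is an initial segment of $\Gamma$ without a largest element. We shall construct a largest element.

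\emph{Step 1: a relation with a dominant linear term.} Call a multilinear polynomial $F$ on $\calN$ \emph{stable} if $F(x)\neq0$ and, for all large $z\in\Lambda$,
\[v(F_J(x))+\|J\|z>v(F(x))\qquad\text{for all }J\neq\emptyset.\]
By \eqref{eq:taylor}, we then have $v(F(y))=v(F(x))$ whenever $v(x-y)$ is a large element of $\Lambda$. Non-zero constants are stable, and by assumption some $F\neq0$ is not. Choose such an $F$ of least degree. Then each $F_J$ with $J\neq\emptyset$ is zero or stable.

Put $\beta_J:=v(F_J(x))$ and $\beta_s:=\beta_{\{s\}}$. From now on we only consider sets $J$ with $F_J\neq0$. There are $z_0\in\Lambda$ and $s_0\in\calN$ such that for all $z\geq z_0$ in $\Lambda$ we have
\begin{align}
v(F_J(y))&=\beta_J&&\text{if }J\neq\emptyset\text{ and }v(x-y)=z,\label{eq:a}\\
\beta_J+(\|J\|-s)z&>\beta_s&&\text{if }s\in J\neq\{s\},\label{eq:b}\\
\beta_s+sz&>\mu(z):=\beta_{s_0}+s_0z&&\text{if }s\neq s_0.\label{eq:c}
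\end{align}
Here \eqref{eq:a} and \eqref{eq:b} come from the stability of $F_J$ and of $F_{\{s\}}$. For \eqref{eq:c}, note that the functions $\beta_s+sz$ have distinct slopes and that $\Lambda$ has no largest element.

For $z\geq z_0$ in $\Lambda$, the minimum of $\beta_J+\|J\|z$ over $J\neq\emptyset$ is thus $\mu(z)$. As $F$ is not stable and $\mu$ is increasing, we have $v(F(x))\geq\mu(z)$ for all these $z$. By \eqref{eq:taylor},
\begin{equation}\label{eq:small}
v(F(y))\geq\mu(z)\qquad\text{if }y\in\calR\text{ and }v(x-y)=z\geq z_0.
\end{equation}
We do the same for $\calN'$, obtaining some $s_0'\in\calN'$, and we take $z_0$ large enough for both.

\emph{Step 2: the exponents of the approximations.} Fix $y_0\in\calR$ with $v(x-y_0)=z_0$, and put $C_J:=F_J(y_0)\in\calR$, including the case $J=\emptyset$. By \eqref{eq:a}--\eqref{eq:small}, all the elements
\begin{equation}\label{eq:shift}
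e+\|J\|z_0-\mu(z_0),\qquad e\in\supp C_J,
\end{equation}
are non-negative. By Lemma \ref{lem:grid} (ii) they lie in a grid $\sum_j\N_0b_j$.

Now let $y\in\calR$ with $z:=v(x-y)>z_0$, and put $u:=y-y_0$, so that $v(u)=z_0$. We claim that
\begin{equation}\label{eq:cone}
\gamma-z_0\in\sum_j\Z[1/s_0]_{\geq0}\,b_j\qquad\text{for all }\gamma\in\supp u\text{ with }\gamma<z.
\end{equation}
We use induction on the well-ordered set $\supp u$. By \eqref{eq:small}, the coefficient of $T^{\mu(\gamma)}$ in the formal series of $F(y)=\sum_JC_Ju_J$ is zero. This coefficient is a finite sum of non-zero terms, one for each representation
\[\mu(\gamma)=e+\sum_{s\in J}s\gamma_s,\qquad e\in\supp C_J,\quad\gamma_s\in\supp u.\]
One representation is given by $J=\{s_0\}$, $e=\beta_{s_0}$ and $\gamma_{s_0}=\gamma$, so there must be a second one.

In the second representation all $\gamma_s$ are less than $\gamma$. Indeed, if $\gamma_s\geq\gamma$ for some $s\in J$, then \eqref{eq:b} at $z_0$ and \eqref{eq:c} at $\gamma$ give
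\[\mu(\gamma)\geq\beta_J+(\|J\|-s)z_0+s\gamma_s\geq\beta_s+s\gamma\geq\mu(\gamma),\]
and equality holds only for the first representation. Since
\[s_0(\gamma-z_0)=\bigl(e+\|J\|z_0-\mu(z_0)\bigr)+\sum_{s\in J}s(\gamma_s-z_0),\]
the claim follows from \eqref{eq:shift} and the induction hypothesis.

\emph{Step 3: passing to the limit.} The analogue of \eqref{eq:cone} holds for $s_0'$, which is coprime to $s_0$. By Lemma \ref{lem:grid} (iii), all exponents $\gamma$ in \eqref{eq:cone} lie in a single grid which does not depend on $y$.

If $y,y'\in\calR$ satisfy $v(x-y')\geq v(x-y)=z$, then $\widehat y$ and $\widehat{y'}$ agree below $T^z$. So there is one formal series which agrees with $\widehat y-\widehat{y_0}$ below $T^{v(x-y)}$ for every $y$ as in Step 2, and which has no further terms. Its support lies in our grid, so it is the series of some $u_\infty\in\calR$. Then $v(x-y_0-u_\infty)\geq z$ for every $z\in\Lambda$. This is a largest element of $\Lambda$, a contradiction.
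\end{proof}

\section{Coefficients in Short Intervals}\label{sec:main}
We are now ready for the main result.

\begin{theorem}\label{theo:main}
Let $\ell$ be a prime, $k\in\frac12\Z$ and $4\ell\mid N$. Let $g=\sum a(n)q^n\in M_k^!(N)$ have integer coefficients. Assume that $a(n)\not\equiv0\pmod\ell$ for some $n<0$, or more generally that $g$ is admissible. Then for every $\eps>0$ there is a $\delta>0$ with the following property. If $X\geq1/\delta$ is an integer and $b_0,\dots,b_d\in\Z$ with $d\leq\delta X$ are not all divisible by $\ell$, then
\[b_0a(n)+b_1a(n-1)+\dots+b_da(n-d)\not\equiv0\pmod\ell\]
for some $n$ with $X\leq n\leq(1+\eps)X$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:pole}, $g$ is admissible in either case. Suppose that the assertion fails for some $\eps$. Then there are integers $X_i\to\infty$ and non-zero polynomials $B_i\in\F[q]$ with $\deg B_i/X_i\to0$ such that $B_ig$ has no terms with exponent in $[X_i,(1+\eps)X_i]$. We use this sequence $X_i$ in Section \ref{sec:prelim}. Let $A_i$ be the sum of the terms of $B_ig$ with exponent less than $X_i$, and put $P:=(A_i/B_i)\in K$. With $\rho:=\sqrt{1+\eps}$ we have
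\begin{equation}\label{eq:approx}
P\in\calP_1,\qquad\overline{v(P-g)}\geq\rho^2.
\end{equation}
Below, $I$ is a large ordinary integer, and no implied constant depends on it.

\emph{Step 1: $P^*$ lies in $\calR$.} The $I^3$ integers $2^a3^b5^c$ with $0\leq a,b,c<I$ lie in $[1,30^I]$. So some interval $[\sigma,\rho\sigma]$ contains a set $\calN$ of $t$ of them, where $I^2\ll t\leq I^3$. For $s\in\calN$, the form $g|V(s)$ lies in $M_k^!(30^IN)$ and has poles of order at most $30^IY_0$. By \eqref{eq:approx}, Proposition \ref{prop:count} applies to the $P|V(s)$ with $w=\rho\sigma$. Their $2^t$ square-free monomials therefore span a space of dimension $\exp(O(I\log I))$. For large $I$ this is less than $2^t$, so $P$ is a zero of a non-zero multilinear polynomial on $\calN$.

The same argument works with $7,11,13$ in place of $2,3,5$. The automorphism $x\mapsto x^*$ of $K$ commutes with all $V(s)$, so $P^*$ satisfies both relations. By Proposition \ref{prop:grid} we get $P^*\in\calR$. By Lemma \ref{lem:grid} (ii) there are positive $a_1,\dots,a_r\in\Gamma$ with
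\begin{equation}\label{eq:supp}
\supp P^*\subseteq-\deg P+\N_0a_1+\dots+\N_0a_r.
\end{equation}

\emph{Step 2: the degrees of the dissections.} Let $Q>1$ and $n$ be as in Lemma \ref{lem:rows}. Then $g|S_{n^2Q,n^2}=g_{n,Q}|V(n^2)$, and we define $P_{n,Q}$ by
\[P|S_{n^2Q,n^2}=P_{n,Q}|V(n^2).\]
Lemma \ref{lem:P} (iii) and \eqref{eq:approx} give
\begin{equation}\label{eq:rowapprox}
P_{n,Q}\in\calP_{1/n^2},\qquad\overline{v(P_{n,Q}-g_{n,Q})}\geq\rho^2/n^2.
\end{equation}
The reduction of $g_{n,Q}$ is non-zero because $g$ is admissible, and it has no constant term. By Lemma \ref{lem:finite} we have $P_{n,Q}\notin\calP_0$, so that
\[\xi(n,Q):=n^2\,\overline{\deg P_{n,Q}}\in(0,1].\]

By Lemmas \ref{lem:P} (iii) and \ref{lem:expansion}, the element $-n^2\deg P_{n,Q}=v(P^*|S_{n^2Q,-n^2})$ belongs to $\supp P^*$. In view of \eqref{eq:supp},
\[\xi(n,Q)=\overline{\deg P}-\sum_{j:\,\nu_j\neq0}\nu_j\overline{a_j}\]
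with ordinary integers $\nu_j\geq0$. The indices with $\overline{a_j}=0$ contribute nothing. For the others $\nu_j\leq1/\overline{a_j}$, since $\xi(n,Q)>0$ and $\overline{\deg P}\leq1$. Hence $\xi(n,Q)$ lies in a \emph{finite} set which is independent of $n$ and $Q$.

\emph{Step 3: too many independent monomials.} Let $p_0<p_1<\dots<p_I$ be the first $I+1$ primes congruent to $1$ modulo $N$, and let $Q$ be their product. For large $I$ we have $p_I\leq I^2$ by the prime number theorem for progressions. Put $H:=p_I^I$. For each pair $1\leq j,e\leq I$ there is exactly one integer of the form
\[n=p_j^e\,p_0^h,\qquad h\geq0,\]
in the interval $[H,p_0H)$. By Step 2 and the pigeonhole principle, there is a set $\mathcal S$ of $t\gg I^2$ of these $I^2$ integers on which $\xi(n,Q)$ has a constant value $\xi>0$ and $n^2$ stays in an interval $[\sigma,\rho\sigma]$.

By Lemma \ref{lem:rows}, the forms $g_{n,Q}$ with $n\in\mathcal S$ have a common level $M$ and a common bound $Y$ for their poles with $\log(YM^2)=O(I\log I)$. By \eqref{eq:rowapprox}, Proposition \ref{prop:count} applies with $w=1/\sigma$. So the products
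\[\Pi_J:=\prod_{n\in J}P_{n,Q},\qquad J\subseteq\mathcal S,\]
span a space of dimension $\exp(O(I\log^2I))$.

On the other hand,
\[\overline{\deg\Pi_J}=\xi\sum_{n\in J}\frac1{n^2},\]
and these $2^t$ numbers are distinct. To see this, consider a non-empty sum $\sum\pm n^{-2}$ over distinct elements of $\mathcal S$, and a prime $p_j$ with $j\geq1$ which divides one of them. Exactly one term of the sum has minimal $p_j$-adic valuation, so the sum is not zero.

Rational functions of distinct degrees are linearly independent over $\F$. Thus $2^t\leq\exp(O(I\log^2I))$ with $t\gg I^2$, which is false for large $I$.
\end{proof}

\begin{remark}
The proof gives no value for $\delta$ in terms of $\eps$. In particular, we do not obtain intervals of length $X^{1-\eta}$ with a fixed $\eta>0$, and we do not improve the known bounds for the total number of non-zero coefficients up to $X$.
\end{remark}

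\section{Examples}\label{sec:ex}
\subsection{Forms with a Pole at Infinity}
Let $\eta$ be the Dedekind eta function. The forms
\[\eta(24\tau)^{-1}=\sum_{n=0}^\infty p(n)q^{24n-1}\in M^!_{-1/2}(576),\]
its positive powers, and $j$ all have a pole at infinity with leading coefficient $1$. So Theorem \ref{theo:main} applies to them for every prime $\ell$.

\begin{corollary}
Let $c(n)$ be $p(n)$, or the number of partitions of $n$ in a fixed number of colours, or the $n$th coefficient of $j$. For every prime $\ell$ and every $\eps>0$ there is a $\delta>0$ such that, for all large $X$, the sequence $c(n)$ satisfies no non-trivial linear recurrence modulo $\ell$ with constant coefficients and of order at most $\delta X$ throughout $X\leq n\leq(1+\eps)X$.
\end{corollary}

\subsection{Partitions and the Mock Theta Function $f(q)$}
For progressions and for $f(q)$ we use the known classification of Ramanujan type congruences.

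\begin{theorem}[Radu, Ahlgren--Kim, Andersen]\label{theo:known}
Let $c(n)$ be $p(n)$ or $\alpha(n)$, let $\ell$ be a prime, and let $A>B\geq0$ be integers. If $c(An+B)\equiv0\pmod\ell$ for all $n\geq0$, then $\ell\geq5$ and $\ell\mid A$.
\end{theorem}

For $p(n)$ this is proved in \cite{Ra12} when $\ell\leq3$ and in \cite{Ra13} when $\ell\geq5$. For $\alpha(n)$ it is proved in \cite{AK} when $\ell=3$ and in \cite{An} when $\ell\geq5$, while the case $\ell=2$ follows from $\alpha(n)\equiv p(n)\pmod2$.

\begin{theorem}\label{theo:part}
Let $c(n)$ be $p(n)$ or $\alpha(n)$. Let $\ell$ be a prime, $L\in\N$ and $r\in\Z$, and assume that $\ell\leq3$ or $\ell\nmid L$. Then for every $\eps>0$ and all large $X$, the numbers
\[c(n),\qquad X\leq n\leq(1+\eps)X,\quad n\equiv r\pmod L,\]
lie in at least two residue classes modulo $\ell$.
\end{theorem}
\begin{proof}
Choose a prime $p'\nmid6\ell L$ and an integer $r'\equiv r\pmod L$ such that $1-24r'$ is a quadratic non-residue modulo $p'$. Put $L':=Lp'$ and
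\[g:=\sum_{n\equiv r'\ (\mathrm{mod}\ L')}c(n)q^{24n-1}.\]
For $c=p$ this is obtained by sieving $\eta(24\tau)^{-1}$. For $c=\alpha$, the series $q^{-1}f(q^{24})$ is the holomorphic part of a harmonic Maa{\ss} form of weight $\frac12$ and level $144$, whose non-holomorphic part is supported on exponents of the form $-m^2$ (see \cite{BO}). By the choice of $r'$, the operator $S_{24L',24r'-1}$ annihilates this non-holomorphic part. So in both cases $g\in M^!_{\pm1/2}(N)$ for some multiple $N$ of $24\ell L'$.

A good integer $D$ is coprime to $24\ell L'$. Sieving $g$ modulo $D$ therefore restricts $n$ to a residue class modulo $L'D$, and $\ell\nmid L'D$ if $\ell\geq5$. By Theorem \ref{theo:known}, $g$ is admissible.

If the numbers in the theorem were all congruent modulo $\ell$, then the reduction of $(1-q^{24L'})g$ would have no terms with exponent between $24(X+L')$ and $24(1+\eps)X-1$. For large $X$ this contradicts Theorem \ref{theo:main} with $\eps/2$ in place of $\eps$.
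\end{proof}

The statement in the introduction follows by taking $\ell=2$, and by taking $L=1$ with $\ell$ a prime factor of $m$. Ramanujan's congruence $p(5n+4)\equiv0\pmod5$ shows that the hypothesis on $\ell$ and $L$ cannot be dropped.

\end{document}
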